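\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\sV}{\mathtt V}\newcommand{\sK}{\mathtt K}
\newcommand{\sL}{\mathsf L}\newcommand{\sB}{\mathsf B}
\newcommand{\End}{\operatorname{End}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bk}[2]{\langle #1\,|\,#2\rangle}
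\newcommand{\ot}{\mathbin{\overline\otimes}}

\begin{document}

\title{\textbf{Borchers' Theorem without positivity\\ and its application to inclusions of\\ von Neumann algebras and standard subspaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $M$ be a von Neumann algebra with a cyclic and separating vector $\Omega$, and let $e^{itA}$ be a unitary one-parameter group that fixes $\Omega$ and maps $M$ into itself for $t\ge0$. If $A\geq 0$, Borchers' Theorem determines how the modular objects act on $A$. We remove the positivity assumption and put no other assumption in its place: the generators $A$ are exactly the limits of sums $P_n+C_n$, where $P_n\ge0$ is as in Borchers' Theorem and $C_n$ generates automorphisms, both for algebras $M_n\to M$. The reflection positive ones are exactly the limits of differences of two Borchers generators of opposite type. If $M$ is the injective factor of type $\mathrm{III}_1$, it suffices to perturb the vector $\Omega$.

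As a consequence, every inclusion of von Neumann algebras with a common cyclic and separating vector is a limit of finite chains of half-sided modular inclusions. The same results hold for standard subspaces. For a standard pair of infinite multiplicity we also obtain a Longo--Witten Theorem without a commutation assumption: the automorphisms and a single translation topologically generate all unitary endomorphisms.

\section*{Notation}
\begin{itemize}
\item Hilbert spaces are separable, and scalar products $\bk{\cdot}{\cdot}$ are linear in the second argument. Cyclic and separating vectors have norm one.
\item For self-adjoint operators, $A_n\to A$ means strong resolvent convergence. This is equivalent to $e^{itA_n}\to e^{itA}$ strongly for all $t$. It already follows from $(1-iA_n)^{-1}\to(1-iA)^{-1}$ weakly, because the Cayley transforms $2(1-iA)^{-1}-1$ are unitary.
\item $\Gamma(\cK)$ is the symmetric Fock space, with exponential vectors $e(\xi)$ and second quantization maps $\Gamma$ and $d\Gamma$.
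\item For modular theory, weights and injective algebras we refer to \cite{Ta03}.
\end{itemize}

\section{Introduction}
A closed real subspace $\sV$ of a complex Hilbert space $\cH$ is standard if $\sV\cap i\sV=\{0\}$ and $\sV+i\sV$ is dense. It is then the fixed point space of $J\Delta^{1/2}$ for a unique pair $(\Delta,J)$ of modular objects. The main examples in algebraic quantum field theory are the spaces $\sV_M=\overline{M_{\rm sa}\Omega}$, where $M$ is a von Neumann algebra with a cyclic and separating vector $\Omega$. We study unitary one-parameter groups $U_t=e^{itA}$ with
\begin{equation}\label{eq:half}
U_t\sV\subseteq\sV,\qquad\text{respectively}\qquad U_t\Omega=\Omega,\quad U_tMU_t^*\subseteq M\qquad(t\ge0).
\end{equation}
Three kinds of such groups are well understood. If $A=P\ge0$ or $A=-Q\le0$, then Borchers' Theorem \cite{Bo92} gives
\[\Delta^{-is}P\Delta^{is}=e^{2\pi s}P,\qquad \Delta^{-is}Q\Delta^{is}=e^{-2\pi s}Q,\qquad JPJ=P,\qquad JQJ=Q.\]
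By \cite{Wi93,AZ05}, these groups correspond to the \emph{half-sided modular inclusions}, i.e. the inclusions $N\subseteq M$ with $\Omega$ cyclic for $N$ and $\Delta^{-is}N\Delta^{is}\subseteq N$ for all $s\ge0$, respectively all $s\le0$. The third kind are the groups of automorphisms, whose generators $C$ commute with $\Delta$. In the positive case, the Longo--Witten Theorem \cite{LW11} also describes those unitary endomorphisms of $\sV$ that commute with $U$.

Schober \cite{Sch23} asked what becomes of the theorems of Borchers and Longo--Witten if $A$ has no sign, and obtained normal forms from the Lax--Phillips Theorem. The reflection positive case $JU_tJ=U_{-t}$ is that of Neeb's monotone geodesics \cite{Ne18}. It is treated further in \cite{Sch24}, where examples that are not of Borchers type are constructed. Adamo, Neeb and Schober \cite{ANS26} classified the possible spectral types of $A$ in the outgoing case. General inclusions and endomorphisms of standard subspaces are studied in \cite{CL25}.

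The action of the modular group on $A$ has been determined under additional hypotheses. Davidson \cite{Da96} worked with domain conditions on the generator. The result closest to ours is due to Neeb \cite{Ne21}: if $U$ and the modular objects lie in a finite-dimensional Lie group, then $A=P+C-Q$. We show that, up to closure, the three classical kinds of generators account for all solutions of \eqref{eq:half}, for von Neumann algebras as well as for standard subspaces.

\medskip
In Section~\ref{sec:end} we collect the facts we need on endomorphisms and their Osterwalder--Schrader transforms.

\medskip
In Sections~\ref{sec:res}--\ref{sec:poi} we carry out the construction behind all our results. Given an endomorphism $u$, we attach to $M$ a reservoir that carries generators $P,Q,C$ of the three classical kinds. They act trivially on $M$, so they have to be coupled to $M$ by an automorphism. To have enough automorphisms, we pass from the state to a weight with a large centralizer. A residue computation shows that the coupled dynamics converges to $e^{t(u-1)}$. Finally, a Poisson suspension leads back from weights to states.

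Several ingredients are borrowed. The reservoir is an operator-valued semicircular system \cite{Sh99}, the weight is the dominant weight of \cite{CT77}, and the limit is a singular coupling limit (cf. \cite{GK76}), which we treat by Kurtz's averaging method (cf. \cite[Ch.~1]{EK86}). The kernel $1/\cosh$ of the reflection positive case plays a similar role for KMS-symmetric Markov semigroups in \cite{VW23}. The noncommutative Poisson suspension goes back to \cite{Ar70} (cf. \cite{CJ23,MV24}).

\medskip
In Section~\ref{sec:vn} we prove the main theorems. A group $e^{itA}$ satisfies \eqref{eq:half} if and only if $A=\lim(P_n+C_n)$, where $P_n$ and $C_n$ belong to algebras $M_n\to M$. It is in addition reflection positive if and only if $A=\lim(P_n-Q_n)$ (Theorem~\ref{thm:A}). Every inclusion $N\subseteq M$ with a common cyclic and separating vector is a limit of finite chains of half-sided modular inclusions (Theorem~\ref{thm:B}). For the injective $\mathrm{III}_1$ factor, which is the typical local algebra of quantum field theory, one can keep $M$ and perturb only $\Omega$ (Corollary~\ref{cor:R}). These are approximation theorems, and necessarily so: the perturbation cannot be omitted, and the length of the chains cannot be bounded (Remark~\ref{rem:sharp}, Proposition~\ref{prop:length}).

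\medskip
In Section~\ref{sec:std} we deduce the same results for standard subspaces. For standard pairs of infinite multiplicity nothing needs to be perturbed, and we determine generators of the full endomorphism semigroup (Theorem~\ref{thm:C}). We do not decide whether this last result extends to finite multiplicity.

The following table compares the results on generators.
\begin{center}\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|c|}\hline
\bf Assumption & $A$ & $\Delta^{-is}A\Delta^{is}$ & \\ \hline\hline
$A\ge0$ & $P$ & $e^{2\pi s}P$ & \cite{Bo92}\\ \hline
Lie group & $P+C-Q$ & $e^{2\pi s}P+C-e^{-2\pi s}Q$ & \cite{Ne21}\\ \hline
$JAJ=A$ & $\lim(P_n-Q_n)$ & $\lim(e^{2\pi s}P_n-e^{-2\pi s}Q_n)$ & Theorem~\ref{thm:A}(b)\\ \hline
none & $\lim(P_n+C_n)$ & $\lim(e^{2\pi s}P_n+C_n)$ & Theorem~\ref{thm:A}(a)\\ \hline
\end{tabular}
\end{center}

\section{Endomorphisms and their Osterwalder--Schrader transforms}\label{sec:end}
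In this section we fix the terminology and state the results that we quote.

\subsection{Standard subspaces}
Let $\sV\subseteq\cH$ be a standard subspace. For $T\in B(\cH)$ we set $T(s):=\Delta^{-is}T\Delta^{is}$.

\begin{thm}[cf. \cite{Bo92,AZ05,Lo08}, {\cite[Lem.~2.1]{LW11}}]\label{thm:strip}\leavevmode
\begin{itemize}
\item[\rm(a)] One has $T\sV\subseteq\sV$ if and only if $T(\cdot)$ extends to a bounded weakly continuous function on $0\le\operatorname{Im}z\le\frac12$, holomorphic in the interior, with $T(s+\frac i2)=JT(s)J$. In this case $\|T(z)\|\le\|T\|$.
\item[\rm(b)] If $\pm A\ge0$ and $e^{itA}\sV\subseteq\sV$ for $t\ge0$, then $\Delta^{-is}A\Delta^{is}=e^{\pm2\pi s}A$ and $JAJ=A$.
\end{itemize}
\end{thm}

\begin{defn}
If $T\sV\subseteq\sV$, we call $\widehat T:=T(\frac i4)$ the \emph{Osterwalder--Schrader transform} of $T$. It is the operator induced by $T$ on the completion of $\sV$ with respect to $\bk v{Jv}=\|\Delta^{1/4}v\|^2$.
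\end{defn}

For vectors $\xi,\eta$ with compact spectral support with respect to $\log\Delta$, we have
\begin{equation}\label{eq:OS}
\bk\xi{\widehat T\eta}=\bk{\Delta^{1/4}\xi}{T\Delta^{-1/4}\eta}.
\end{equation}
The map $T\mapsto\widehat T$ is a homomorphism of real algebras, and by \eqref{eq:OS} it is weakly continuous on bounded sets. It fixes every unitary $w$ with $w\sV=\sV$, since such a $w$ commutes with $\Delta$ and $J$. In the situation of Theorem~\ref{thm:strip}(b) it maps $e^{itA}$ to $e^{-t|A|}$.

We write $\sV_n\to\sV$ if the real orthogonal projections satisfy $p_{\sV_n}\to p_\sV$ strongly.

\begin{lem}\label{lem:conv}
Let $\sV_n$ be standard in the range of a projection $p_n\in B(\cH)$, with modular objects $(\Delta_n,J_n)$. If $\sV_n\to\sV$, then $J_np_n\to J$ and $\Delta_n^{it}p_n\to\Delta^{it}$ strongly.
\end{lem}
\begin{proof}
By \cite{RvD77}, the operator $R:=p_\sV+p_{i\sV}$ equals $2(1+\Delta)^{-1}$, and $p_\sV-p_{i\sV}=JR^{1/2}(2-R)^{1/2}$. The same formulas hold for $\sV_n$ on $p_n\cH$. Now $R_n\to R$ strongly, and neither $0$ nor $2$ is an eigenvalue of $R$. The assertion follows by functional calculus.
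\end{proof}

\subsection{Von Neumann algebras}
A \emph{weighted algebra} $(\cN,\varphi)$ is a von Neumann algebra with a normal semifinite faithful weight, acting on its GNS space $\cK$ with GNS map $\Lambda:\mathfrak n_\varphi\to\cK$. The closure of $\{\Lambda(x):x=x^*\in\mathfrak n_\varphi\}$ is a standard subspace whose modular objects are those of $\varphi$. Pairs $(M,\Omega)$ are the special case $\Lambda(x)=x\Omega$.

\begin{defn}\label{def:gen}
\begin{itemize}
\item[(a)] $\End(\cN,\varphi)$ is the semigroup of unitaries $w$ on $\cK$ with $wxw^*\in\mathfrak n_\varphi$ and $\Lambda(wxw^*)=w\Lambda(x)$ for all $x\in\mathfrak n_\varphi$. For $(M,\Omega)$ this means $w\Omega=\Omega$ and $wMw^*\subseteq M$. Further, $\End(\sV)$ is the semigroup of unitaries with $w\sV\subseteq\sV$. In each case $\Aut:=\End\cap\End^{-1}$.
\item[(b)] $\sL$ is the set of self-adjoint operators $A$ with $e^{itA}\in\End$ for all $t\ge0$, and $\sL_J:=\{A\in\sL:JAJ=A\}$. We set
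\[\cC_+:=\{P\in\sL:P\ge0\},\qquad \cC_-:=\{Q\in-\sL:Q\ge0\},\qquad \cC_0:=\sL\cap-\sL.\]
\item[(c)] $\sB$ consists of the closures of those sums $P+C$ with $P\in\cC_+$, $C\in\cC_0$ that are essentially self-adjoint on $\cD(P)\cap\cD(C)$. The set $\sB_J$ is defined in the same way from the differences $P-Q$ with $P\in\cC_+$, $Q\in\cC_-$. We omit the closure bars.
\end{itemize}
\end{defn}

Elements of $\End(\cN,\varphi)$ map the standard subspace of $\varphi$ into itself. Since $\Lambda$ is $\sigma$-strong$^*$--norm closed, $\End$ is strongly closed in the unitary group, and $w\otimes1$ is an endomorphism of a tensor product whenever $w$ is an endomorphism. The Trotter product formula and Theorem~\ref{thm:strip}(b) give
\begin{equation}\label{eq:easy}
\sB\subseteq\sL\qquad\text{and}\qquad\sB_J\subseteq\sL_J.
\end{equation}

\begin{defn}
\begin{itemize}
\item[(a)] An \emph{embedding} of $(M_1,\Omega_1)$ into $(M_2,\Omega_2)$ is an isometry $j$ with $j\Omega_1=\Omega_2$ for which there is a $*$-homomorphism $\pi:M_1\to M_2$ with $\pi(x)j=jx$.
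\item[(b)] For von Neumann algebras $M_n$ on $\cH$, the strong$^*$ limits of bounded sequences $x_n\in M_n$ form a von Neumann algebra $\liminf M_n$. We write $M_n\to M$ if $M\subseteq\liminf M_n$ and $M'\subseteq\liminf M_n'$. This is convergence in the Effros--Mar\'echal topology (cf. \cite{HW98}).
\end{itemize}
\end{defn}

If $M_n\to M$ and $\Omega$ is cyclic and separating for all these algebras, then $\sV_{M_n}\to\sV_M$, because the real orthogonal complement of $\sV_M$ is $i\sV_{M'}$. So the modular objects converge by Lemma~\ref{lem:conv}.

\begin{lem}\label{lem:effros}
If $M_n\to M$ and all these algebras are injective factors of type $\mathrm{III}_1$, then $M_n=v_nMv_n^*$ for unitaries $v_n$ with $v_n\to1$ strongly.
\end{lem}
\begin{proof}
By \cite{HW98,HW00}, the Effros--Mar\'echal topology is Polish, and both the injective factors and the $\mathrm{III}_1$ factors form $G_\delta$-sets. Their intersection is therefore a Polish space. The unitary group acts continuously on it. The action is transitive, since the injective $\mathrm{III}_1$ factor is unique and isomorphisms of type III factors are spatial. By Effros' Theorem \cite{Ef65}, the orbit maps of a continuous transitive action of a Polish group on a Polish space are open.
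\end{proof}

\section{Reservoirs}\label{sec:res}
In this section we fix $(M,\Omega)$ on $\cH$ and a contraction $T$ with $T\Omega=\Omega$ and $T\sV_M\subseteq\sV_M$. We set $T_+:=T$ and $T_-:=JT^*J$. Then $T_-$ also preserves $\sV_M$, and Theorem~\ref{thm:strip}(a) gives
\begin{equation}\label{eq:adj}
T_\epsilon(s)^*=T_{-\epsilon}(s+\tfrac i2),\qquad s\in\R,\ \epsilon=\pm1.
\end{equation}
Let $\Sigma:=\R\times\{\pm1\}$, with points $\sigma=(s,\epsilon)$ and $\bar\sigma:=(s,-\epsilon)$. We write $\sV_1\subseteq L^2(\Sigma)$ for the standard subspace with
\[(\Delta_1^{-it}f)(s,\epsilon)=f(s+t,\epsilon),\qquad (J_1f)(\sigma)=\overline{f(\bar\sigma)}.\]
Its Tomita operator is $(S_1f)(s,\epsilon)=\overline{f(s+\frac i2,-\epsilon)}$. The space $\cG$ of functions whose two components are linear combinations of Gaussians $e^{-as^2+bs}$ with $a>0$, $b\in\C$ is an invariant core for $S_1$. By Theorem~\ref{thm:strip}(a), the multiplication operators
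\begin{equation}\label{eq:three}
e^{2\pi s},\qquad e^{-2\pi s},\qquad -\epsilon
\end{equation}
lie in $\cC_+(\sV_1)$, $\cC_-(\sV_1)$ and $\cC_0(\sV_1)$ respectively. For $\beta>0$ and $q\in\R$ we set $g_q(z):=e^{-\beta(z-q)^2}$.

\begin{defn}\label{def:res}
A \emph{reservoir} for $T$ is a von Neumann algebra $\cN$ on a Hilbert space $\cF\supseteq\cH\oplus\cF_1$, where $\cF_1=L^2(\Sigma,\cH^d)$ for some $d\geq1$, such that $\Omega$ is cyclic and separating, with modular objects $(\delta,\tilde J)$, and the following hold.
\begin{itemize}
\item[(R1)] The inclusion $\cH\subseteq\cF$ is an embedding of $(M,\Omega)$ that intertwines the modular objects.
\item[(R2)] There are strongly commuting operators $P\in\cC_+$, $Q\in\cC_-$, $C\in\cC_0$ for $(\cN,\Omega)$ that vanish on $\cH$ and are reduced by $\cF_1$, where they act by \eqref{eq:three}. Moreover $\ker P=\cH$.
\item[(R3)] There are isometries $a_\sigma,b_\sigma:\cH\to\cH^d$ with $a_\sigma^*b_\sigma=T_\epsilon(-s)$ and, for every $\beta>0$, a self-adjoint $h\in\cN$ with the following properties. It preserves $\cD(Q)$ and $\cD(C)$ and has bounded commutators with $Q$ and $C$. For $h_q:=\delta^{iq}h\delta^{-iq}$ and $\xi\in\cH$, the vectors $h_q\xi$ and $\tilde Jh_q\tilde J\xi$ lie in $\cF_1$, and
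\[(h_q\xi)(\sigma)=g_q(s-\tfrac i4)\,a_\sigma\xi,\qquad(\tilde Jh_q\tilde J\xi)(\sigma)=g_q(s+\tfrac i4)\,b_\sigma\xi.\]
\end{itemize}
\end{defn}

\subsection{The free reservoir}
\begin{prop}\label{prop:free}
Every $u\in\End(M,\Omega)$ has a reservoir.
\end{prop}
\begin{proof}
Since $u^*M'u\subseteq M'$, we have $u_-\in\End(M,\Omega)$. Hence the unitaries $u_\sigma:=u_\epsilon(-s)$ are endomorphisms. For a tuple $\tau=(\sigma_1,\dots,\sigma_n)$ we set $u_\tau:=u_{\sigma_n}\cdots u_{\sigma_1}$ and $\bar\tau:=(\bar\sigma_n,\dots,\bar\sigma_1)$, and $\tau+t$ denotes the shift of all real coordinates. Then
\[u_{\bar\tau}=Ju_\tau^*J\qquad\text{and}\qquad u_{\tau+t}=\Delta^{it}u_\tau\Delta^{-it}.\]
On $\cF:=\bigoplus_{n\ge0}\cF_n$, with $\cF_n:=L^2(\Sigma^n,\cH)$ and $\cF_0=\cH$, we define
\begin{align*}
(\pi(x)\xi)(\tau)&=u_\tau xu_\tau^*\xi(\tau),&(\ell(f)\xi)(\sigma,\tau)&=f(\sigma)\xi(\tau),&(r(f)\xi)(\tau,\sigma)&=f(\sigma)u_\sigma\xi(\tau),\\
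(\tilde J\xi)(\tau)&=u_\tau J\xi(\bar\tau),&(\delta^{-it}\xi)(\tau)&=\Delta^{-it}\xi(\tau+t)
\end{align*}
for $x\in M$ and $f\in L^2(\Sigma)$. The two identities above show that $\tilde J$ is a conjugation commuting with $\delta^{it}$, and that
\begin{gather*}
\delta^{-it}\pi(x)\delta^{it}=\pi(x(t)),\qquad\delta^{-it}\ell(f)\delta^{it}=\ell(\Delta_1^{-it}f),\\
(\tilde J\pi(x)\tilde J\xi)(\tau)=JxJ\xi(\tau),\qquad\tilde J\ell(f)\tilde J=r(J_1f).
\end{gather*}
For $f\in\cD(S_1)$ let $\phi(f):=\ell(f)+\ell(S_1f)^*$, and set $\cN:=(\pi(M)\cup\phi(\cG))''$. By norm continuity $\phi(\sV_1)\subseteq\cN$. By induction on $n$ we have $\cF_n\subseteq\overline{\cN\Omega}$, so $\Omega$ is cyclic.

\emph{Step 1: $\tilde J\cN\tilde J\subseteq\cN'$.} The operators $\tilde J\pi(x)\tilde J$ commute with $\pi(M)$ and with all $\ell(f)$. Hence $\pi(M)$ commutes with all $r(f)$. It remains to consider $\phi(f)$ and $\tilde J\phi(f')\tilde J$ for $f,f'\in\cG\cap\sV_1$. We have $[\ell(f),r(J_1f')]=0$, and $[\ell(f)^*,r(J_1f')]$ vanishes on $\cF_0^\perp$. On $\cF_0$ it equals
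\[I:=\int_\Sigma\overline{f(\sigma)f'(\bar\sigma)}\,u_\sigma\,d\sigma=\sum_\epsilon\int_\R f(s+\tfrac i2,-\epsilon)\,f'(s+\tfrac i2,\epsilon)\,u_\epsilon(-s)\,ds.\]
We move the contour to $\R-\frac i2$, use \eqref{eq:adj} and replace $\epsilon$ by $-\epsilon$. This gives $I=\int_\Sigma f(\sigma)f'(\bar\sigma)u_\sigma^*\,d\sigma=I^*$. The commutator $[\phi(f),\tilde J\phi(f')\tilde J]$ is $I-I^*$ on $\cF_0$ and zero on $\cF_0^\perp$, so it vanishes. In particular $\Omega$ is separating.

\emph{Step 2: the modular objects are $(\delta,\tilde J)$.} Let $\cN_0$ be the $*$-algebra generated by $\phi(\cG)$ and the $\pi(x)$ with $x$ entire for the modular group. For $y\in\cN_0$ the function $y(z)=\delta^{-iz}y\delta^{iz}$ is entire with values in $\cN_0$. The identity $\tilde Jy(\frac i2)\Omega=y^*\Omega$ holds for the generators, since $u_\sigma\Omega=\Omega$. If it holds for $y_1$ and $y_2$, then Step 1 gives
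\[\tilde J(y_1y_2)(\tfrac i2)\Omega=\tilde Jy_1(\tfrac i2)\tilde J\,y_2^*\Omega=y_2^*y_1^*\Omega.\]
So $\tilde J\delta^{1/2}$ agrees with the Tomita operator of $\cN$ on $\cN_0\Omega$. This space is a core for the former because it is dense and $\delta^{it}$-invariant, and for the latter by Kaplansky's Theorem. This proves (R1).

\emph{Step 3.} Let $P,Q,C$ act on $\cF_n$ by multiplication with $\sum_ke^{2\pi s_k}$, $\sum_ke^{-2\pi s_k}$ and $-\sum_k\epsilon_k$. Their unitary groups fix $\Omega$, commute with $\pi(M)$, and act on $\phi(f)$, $f\in\sV_1$, through the corresponding groups of \eqref{eq:three}. This proves (R2). For (R3) we take $d=1$, $a_\sigma=1$, $b_\sigma=u_\sigma$ and $h=\phi(f)$, where $f(s,\epsilon):=g_0(s-\frac i4)$ defines an element of $\cG\cap\sV_1$. The commutators are bounded because $[Q,\ell(f)]=\ell(e^{-2\pi s}f)$ and $[C,\ell(f)]=-\ell(\epsilon f)$.
\end{proof}

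\subsection{The fermionic reservoir}
The next construction is only needed to stay within the class of injective algebras.

\begin{prop}\label{prop:fermi}
Let $M$ be a full matrix algebra, let $\Phi:M\to M$ be a unital completely positive map preserving the state $\bk\Omega{\cdot\,\Omega}$, and let $Tx\Omega:=\Phi(x)\Omega$. Then $T$ has an injective reservoir.
\end{prop}
\begin{proof}
Write $\Phi(x)=\sum_{k=1}^dL_k^*xL_k$, and set $L_k^+:=L_k$ and $L_k^-:=\Delta^{1/2}L_k^*\Delta^{-1/2}\in M$. On the antisymmetric Fock space over $L^2(\Sigma)^d$, with annihilation operators $\mathbf c(f)$, let $\mathcal R$ be the von Neumann algebra generated by the fields $\phi(f):=\mathbf c(f)^*+\mathbf c(S_1f)$. It is injective, being generated by a CAR algebra. The vacuum is cyclic and separating, the modular group is the second quantization of $\Delta_1^{it}$, and the modular conjugation is $J_1$ on the one-particle space (cf. \cite{BJL02}). Let $\cN:=M\otimes\mathcal R$, and let $P,Q,C$ be the second quantizations of \eqref{eq:three}. Then (R1) and (R2) hold.

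We extend $\phi$ to $M\otimes\cG^d$ by $\phi(x\otimes f):=x\otimes\phi(f)$. Then $\phi(f)^*=\phi(f^\sharp)$ with $f^\sharp_k(s,\epsilon)=f_k(s+\frac i2,-\epsilon)^*$. The function
\[f_k(s,\epsilon):=g_0(s-\tfrac i4)\,L_k^\epsilon(-s)\]
lies in $M\otimes\cG^d$ and satisfies $f^\sharp=f$. So $h:=\phi(f)$ is self-adjoint, and its commutators with $Q$ and $C$ are bounded as before. The formulas in (R3) hold with
\[a_\sigma\xi=\big(L_k^\epsilon(-s)\xi\big)_k,\qquad b_\sigma\xi=\big(JL_k^{-\epsilon}(-s)J\xi\big)_k.\]
For $\sigma=(0,+1)$ we have $a_\sigma x\Omega=(L_kx\Omega)_k$ and $b_\sigma x\Omega=(xL_k\Omega)_k$. These maps are isometric because $\Phi$ is unital and state preserving, and $a_\sigma^*b_\sigma=T$. The other values of $\sigma$ are obtained by conjugation with $\Delta^{is}$ and $J$.
\end{proof}

\section{The coupling limit}\label{sec:lim}
In this section we fix a reservoir $\cN$ for $T$ and recover $T$ from generators in $\sB$ or $\sB_J$.

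\subsection{The coupled generators}
Define a positive operator $\rho$ on $L^2(\R)$ by $(\rho^{-it}k)(q)=k(q+t)$. The GNS space of the weight $\operatorname{Tr}(\rho\,\cdot)$ on $B(L^2(\R))$ is the space $\cK_0=L^2(\R^2)$ of Hilbert--Schmidt kernels, with $\Lambda(x)=x\rho^{1/2}$ and
\[(\Delta_0^{-it}k)(q,q')=k(q+t,q'+t),\qquad(J_0k)(q,q')=\overline{k(q',q)}.\]
We consider the weighted algebra
\[\tilde\cN:=\cN\ot B(L^2(\R)),\qquad\varphi:=\bk\Omega{\cdot\,\Omega}\otimes\operatorname{Tr}(\rho\,\cdot)\qquad\text{on}\quad\cK:=\cF\otimes\cK_0=L^2(\R^2,\cF).\]
The function $q\mapsto h_q$ defines a self-adjoint element $\tilde h\in\cN\ot L^\infty(\R)\subseteq\tilde\cN$. It lies in the centralizer of $\varphi$, because $\delta^{-it}h_{q+t}\delta^{it}=h_q$. Therefore the bounded operator $B:=\tilde h-J_\varphi\tilde hJ_\varphi$ lies in $\cC_0(\tilde\cN,\varphi)$. It is decomposable, with fibers
\[B(q,q')=h_q-\tilde Jh_{q'}\tilde J.\]

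We treat two cases in parallel:
\[\text{(a)}\quad Y:=C,\ \ c:=i;\qquad\qquad\text{(b)}\quad Y:=-Q,\ \ c:=1.\]
In both cases $e^{itY}$ has the Osterwalder--Schrader transform $e^{tcY}$. We also write $P,Y$ for $P\otimes1$, $Y\otimes1$. For $\lambda>0$ we set
\[W:=e^{iB/\sqrt\lambda}\in\Aut(\tilde\cN,\varphi)\qquad\text{and}\qquad G_{\beta,\lambda}:=\lambda\,(P+W^*YW).\]

\begin{lem}\label{lem:G}
The operator $G_{\beta,\lambda}$ lies in $\sB(\tilde\cN,\varphi)$ in case {\rm(a)} and in $\sB_J(\tilde\cN,\varphi)$ in case {\rm(b)}. For $t\geq0$, the Osterwalder--Schrader transform of $e^{itG_{\beta,\lambda}}$ is decomposable. Its fiber over $(q,q')$ is a contraction semigroup $e^{tL_\lambda}$ with
\begin{equation}\label{eq:L}
L_\lambda=\lambda Z+\lambda^{1/2}B_1+B_2+O(\lambda^{-1/2}),\qquad Z:=cY-P,\quad B_1:=ic[Y,B],\quad B_2:=\tfrac i2[B_1,B].
\end{equation}
Here $B=B(q,q')$, and the error term is estimated in operator norm.
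\end{lem}
\begin{proof}
By (R3) and Theorem~\ref{thm:strip}(b), $B(q,q')$ preserves $\cD(Y)$, and $[Y,B(q,q')]$ is bounded, locally uniformly in $(q,q')$. In each fiber, $W$ therefore preserves $\cD(Y)$, and
\begin{equation}\label{eq:duh}
W^*YW=Y+\int_0^{1/\sqrt\lambda}e^{-irB}\,i[Y,B]\,e^{irB}\,dr.
\end{equation}
So, over each bounded subset of $\R^2$, the operator $P+W^*YW$ is a bounded perturbation of $P+Y$, which is essentially self-adjoint by (R2). This proves the first assertion.

By the Trotter formula, the transform of $e^{itG_{\beta,\lambda}}$ is the weak limit of $(e^{-t\lambda P/n}\,W^*e^{t\lambda cY/n}W)^n$. The operator $Z$ is normal on $\cD(P)\cap\cD(Y)$ and generates a contraction semigroup. By \eqref{eq:duh}, $L_\lambda:=\lambda(cW^*YW-P)$ is dissipative and a bounded perturbation of $\lambda Z$, so it generates a contraction semigroup. By the Trotter formula for such semigroups, the products converge in each fiber to $e^{tL_\lambda}$. Expanding \eqref{eq:duh} gives \eqref{eq:L}.
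\end{proof}

\subsection{Averaging}
We fix $\beta,q,q'$ and write $D:=B(q,q')|_\cH:\cH\to\cF_1$. Let $F$ be the bounded function on $\Sigma$ by which $cYP(P-cY)^{-1}$ acts on $\cF_1$. Explicitly,
\begin{equation}\label{eq:F}
\text{(a)}\quad F(s,\epsilon)=\frac{-i\epsilon\,e^{2\pi s}}{e^{2\pi s}+i\epsilon};\qquad\qquad\text{(b)}\quad F(s,\epsilon)=\frac{-1}{2\cosh2\pi s}.
\end{equation}

\begin{lem}\label{lem:av}
The operator $X:=D^*FD\in B(\cH)$ is dissipative, and $e^{tL_\lambda}\xi\to e^{tX}\xi$ as $\lambda\to\infty$, for all $\xi\in\cH$ and $t\ge0$.
\end{lem}
\begin{proof}
Dissipativity follows from $\operatorname{Re}F\le0$. Let $E$ be the projection onto $\cH=\ker Z$. Since $Y$ vanishes on $\cH$, we have $B_1|_\cH=icYD$, and $EB_1=-icD^*Y$ on $\cD(Y)\cap\cF_1$. Hence $EB_2|_\cH=cD^*YD$. On $\cF_1$ we have $|Z|\ge1$, so for $\xi\in\cH$ we can set $\xi_1:=-Z^{-1}B_1\xi\in\cF_1$. Then
\[E(B_2\xi+B_1\xi_1)=D^*\big(cY-c^2Y^2Z^{-1}\big)D\xi=X\xi.\]
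The range of the normal operator $Z$ is dense in $\cH^\perp$. Given $\eta>0$, we thus find $\xi_2\in\cD(Z)$ with $\|Z\xi_2+(1-E)(B_2\xi+B_1\xi_1)\|<\eta$. For $\xi^\lambda:=\xi+\lambda^{-1/2}\xi_1+\lambda^{-1}\xi_2$, formula \eqref{eq:L} gives
\[L_\lambda\xi^\lambda=Z\xi_2+B_1\xi_1+B_2\xi+O(\lambda^{-1/2}),\qquad\text{so}\qquad\limsup_{\lambda\to\infty}\|L_\lambda\xi^\lambda-X\xi\|\le\eta.\]
Letting $\eta$ tend to zero sufficiently slowly, we obtain vectors $\xi^\lambda\to\xi$ with $L_\lambda\xi^\lambda\to X\xi$. The existence of such vectors for every $\xi\in\cH$ is the hypothesis of the Trotter--Kurtz Theorem \cite[Ch.~1, Thm.~6.1]{EK86}, applied to the inclusion $\cH\subseteq\cF$. Its conclusion is the asserted convergence.
\end{proof}

The following computation is the central step of the paper.

\begin{lem}\label{lem:residue}
Set $\mu(q):=\int_\R|g_q(s+\frac i4)|^2(\cosh2\pi s)^{-1}ds$. Then
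\[X=g_q(0)g_{q'}(0)\big(\kappa_+\widehat{T_+}+\kappa_-\widehat{T_-}\big)-\mu(q)-\mu(q'),\]
where $(\kappa_+,\kappa_-)=(1,0)$ in case {\rm(a)} and $(\kappa_+,\kappa_-)=(\frac12,\frac12)$ in case {\rm(b)}.
\end{lem}
\begin{proof}
From \eqref{eq:F} we read off, in both cases,
\[F(s,+1)+F(s,-1)=-\frac1{\cosh2\pi s}\qquad\text{and}\qquad F(s-\tfrac i2,\epsilon)=-F(s,-\epsilon).\]
In the strip $-\frac12\le\operatorname{Im}z\le0$, the function $F(z,\epsilon)$ is holomorphic except for an at most simple pole at $-\frac i4$, with residue $\kappa_\epsilon/2\pi i$. It is bounded away from this point.

By (R3) we have $(D\xi)(\sigma)=D_\sigma\xi$ with $D_\sigma=g_q(s-\frac i4)a_\sigma-g_{q'}(s+\frac i4)b_\sigma$. Writing $g:=g_qg_{q'}$ and using \eqref{eq:adj}, we get
\[D_\sigma^*D_\sigma=|g_q(s+\tfrac i4)|^2+|g_{q'}(s+\tfrac i4)|^2-g(s+\tfrac i4)\,T_\epsilon(-s)-g(s-\tfrac i4)\,T_{-\epsilon}(-s+\tfrac i2).\]
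We multiply by $F(\sigma)$ and integrate over $\Sigma$. The first two terms give $-\mu(q)-\mu(q')$. In the last term we replace $\epsilon$ by $-\epsilon$. With $\Psi_\epsilon(z):=F(z,\epsilon)\,g(z+\frac i4)\,T_\epsilon(-z)$, the last two terms then give
\[\sum_\epsilon\int_\R\big(\Psi_\epsilon(s-\tfrac i2)-\Psi_\epsilon(s)\big)\,ds=2\pi i\sum_\epsilon\operatorname*{Res}_{z=-i/4}\Psi_\epsilon(z)=g(0)\sum_\epsilon\kappa_\epsilon T_\epsilon(\tfrac i4).\qedhere\]
\end{proof}

\begin{prop}\label{prop:weight}
In case {\rm(b)} assume that $T_-=T$. Then, in both cases,
\[\lim_{\beta\to0}\lim_{\lambda\to\infty}\bk\xi{e^{itG_{\beta,\lambda}}\eta}=\bk\xi{(e^{t(T-1)}\otimes1)\eta}\qquad\forall\,\xi,\eta\in\cH\otimes\cK_0,\ t\ge0.\]
\end{prop}
\begin{proof}
As $\beta\to0$ we have $g_q(0)\to1$ and $\mu(q)\to\int_\R(\cosh2\pi s)^{-1}ds=\frac12$. So $X\to\widehat T-1$ in every fiber by Lemma~\ref{lem:residue}. By Lemmas~\ref{lem:G} and \ref{lem:av} and dominated convergence, the transforms of $e^{itG_{\beta,\lambda}}$ converge in the iterated limit to $e^{t(\widehat T-1)}\otimes1$, strongly on $\cH\otimes\cK_0$. By (R1), the modular operator of $\varphi$ restricts to $\Delta\otimes\Delta_0$ on this subspace. Now \eqref{eq:OS} gives the assertion for elementary tensors of vectors with compact modular spectral support. These are total, and all operators involved are contractions.
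\end{proof}

\section{From weights to states}\label{sec:poi}
In this section we transfer Proposition~\ref{prop:weight} to algebras with a cyclic and separating vector. We include proofs of the properties of the Poisson suspension that we use.

\subsection{The Poisson suspension}
Let $(\cN,\varphi)$ be any weighted algebra on $\cK$, with modular objects $(\Delta,J)$. The unitaries $v\in\cN$ with $v-1\in\mathfrak n_\varphi$ form a group $\mathcal U$. The map $b(v):=\Lambda(v-1)$ satisfies
\[b(vw)=b(v)+vb(w)\qquad\text{and}\qquad J\Delta^{1/2}b(v)=b(v^*)=-v^*b(v).\]
The Weyl operators $\mathsf W(\xi)e(\eta):=e^{-\|\xi\|^2/2-\bk\xi\eta}e(\xi+\eta)$ satisfy $\mathsf W(\xi)\mathsf W(\eta)=e^{-i\operatorname{Im}\bk\xi\eta}\mathsf W(\xi+\eta)$.

\begin{defn}
We set $\Pi(v):=\mathsf W(b(v))\Gamma(v)$ for $v\in\mathcal U$ and call $\cP(\cN):=\Pi(\mathcal U)''\subseteq B(\Gamma(\cK))$ the \emph{Poisson suspension} of $(\cN,\varphi)$.
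\end{defn}

The map $\Pi$ is a projective representation with $\Pi(v)^*=\Pi(v^*)$.

\begin{lem}\label{lem:P}
\begin{itemize}
\item[\rm(a)] The vacuum $e(0)$ is cyclic and separating for $\cP(\cN)$. The modular group is $\Gamma(\Delta^{it})$ and the modular conjugation is $\Gamma(J)$.
\item[\rm(b)] If $w\in\End(\cN,\varphi)$, then $\Gamma(w)\in\End(\cP(\cN),e(0))$. The map $d\Gamma$ sends $\sB$ to $\sB$ and $\sB_J$ to $\sB_J$.
\item[\rm(c)] Let $\iota:\cN_1\to\cN_2$ be a weight preserving normal $*$-homomorphism, not necessarily unital, and let $k\Lambda_1(x):=\Lambda_2(\iota(x))$. Then $\Gamma(k)$ is an embedding of $\cP(\cN_1)$ into $\cP(\cN_2)$. It identifies $\cP(\cN_1)$ with the algebra generated by the $\Pi(1+\iota(v-1))$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $\Psi$ be orthogonal to all $e(b(v))$, and let $\mathfrak a:=\mathfrak n_\varphi\cap\mathfrak n_\varphi^*$. For self-adjoint $x_1,x_2\in\mathfrak a$, the entire function $(z_1,z_2)\mapsto\bk\Psi{e(\Lambda(e^{z_1x_1+z_2x_2}-1))}$ vanishes on $(i\R)^2$, hence everywhere. For $y\in\mathfrak a$ and small $z$ we have $\log(1+zy)\in\mathfrak a$. So $\Psi\perp e(z\Lambda(y))$ for small $z$, and then for all $z$. Since $\Lambda(\mathfrak a)$ is dense, $\Psi=0$. Thus $e(0)$ is cyclic.

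We have $\Gamma(J)\Pi(w)\Gamma(J)=\mathsf W(Jb(w))\Gamma(JwJ)$. The identity $xJ\Lambda(y)=JyJ\Lambda(x)$ for $x,y\in\mathfrak n_\varphi$ gives
\[b(v)+vJb(w)=Jb(w)+JwJb(v).\]
Further
\[\bk{b(v)}{vJb(w)}=-\bk{b(w)}{\Delta^{1/2}b(v)}=-\bk{\Delta^{1/2}b(w)}{b(v)}=\bk{Jb(w)}{JwJb(v)}.\]
By the Weyl relations, $\Pi(v)$ commutes with $\Gamma(J)\Pi(w)\Gamma(J)$, so $e(0)$ is separating. Since $\|b(v^*)\|=\|b(v)\|$, the Tomita operator maps $e(b(v))$ to $e(b(v^*))=\Gamma(J)\Gamma(\Delta)^{1/2}e(b(v))$. The span of these vectors is $\Gamma(\Delta^{it})$-invariant, so it is a core for both operators.

(b) We have $\Gamma(w)\Pi(v)\Gamma(w)^*=\Pi(wvw^*)$. If $G=P+Y$ is essentially self-adjoint on $\cD(P)\cap\cD(Y)$, then the algebraic Fock space over this domain is a core for $d\Gamma(G)$, on which $d\Gamma(G)=d\Gamma(P)+d\Gamma(Y)$.

(c) For $v':=1+\iota(v-1)$ we have $v'k=kv$ and $b(v')=kb(v)$, so $\Pi(v')\Gamma(k)=\Gamma(k)\Pi(v)$. Hence $x\mapsto\Gamma(k)^*x\Gamma(k)$ is a normal $*$-homomorphism from the algebra generated by the $\Pi(v')$ onto $\cP(\cN_1)$. It is injective because the vacuum is separating.
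\end{proof}

\begin{lem}\label{lem:first}
Given $(M,\Omega)$, equip $M\ot L^\infty(\R_+)$ with the product of the state and Lebesgue measure. Let $(\Xi,\mathbb P)$ be the probability space of a Poisson process $t_1<t_2<\dots$ of intensity one on $\R_+$. Then
\[\cP(M\ot L^\infty(\R_+))\cong L^\infty(\Xi)\ot(M,\Omega)^{\otimes\mathbb N}.\]
There is an embedding $j_0$ of $(M,\Omega)$ into this algebra with $\Gamma(R)j_0=j_0R$ for $R=J$ and for every contraction $R\in B(\cH)$ fixing $\Omega$. Here $R$ acts pointwise on $L^2(\R_+,\cH)$.
\end{lem}
\begin{proof}
For bounded $f:\R_+\to\cH$ with compact support we set
\[\Theta e(f):=e^{-\int\bk\Omega{f(t)}dt}\bigotimes_{n\ge1}\big(\Omega+f(t_n)\big)\in L^2\big(\Xi,(\cH,\Omega)^{\otimes\mathbb N}\big).\]
The formula $\mathbb E\prod_n(1+\psi(t_n))=\exp\int\psi$ shows that $\Theta$ extends to an isometry. For $f$ supported in $[0,r]$, the vectors $\Theta e(f)$ are multiples of exponential vectors of $\bigoplus_nL^2(\{t_1<\dots<t_n\le r\},\cH^{\otimes n})\cong\Gamma(L^2([0,r],\cH))$ and span this subspace. These subspaces have dense union, so $\Theta$ is unitary.

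A contraction $R$ that fixes $\Omega$ also satisfies $R^*\Omega=\Omega$, so $\Theta\Gamma(R)\Theta^*=\bigotimes_nR$. The same holds for $R=J$. If $v\in\mathcal U$ and $v(t)=1$ for large $t$, then $v(\Omega+f)=\Omega+vf+b(v)$ shows that $\Theta\Pi(v)\Theta^*$ is a scalar multiple of $\bigotimes_nv(t_n)$. These $\Pi(v)$ generate the suspension. So $\Theta$ carries the suspension into $L^\infty(\Xi)\ot M^{\otimes\mathbb N}$. By Lemma~\ref{lem:P}(a) it carries the commutant into the commutant, and the algebras therefore coincide. We set $j_0\xi:=\Theta^*(\xi\otimes\Omega\otimes\Omega\otimes\cdots)$.
\end{proof}

\subsection{The coupling limit for states}
\begin{prop}\label{prop:state}
Let $T$ have a reservoir $\cN$. Then there are a $\mathrm{III}_1$ factor $\cM$ with a cyclic and separating vector $\Omega_\cM$ and embeddings $j_k$, $k\geq1$, of $(M,\Omega)$ into $(\cM,\Omega_\cM)$ with the following properties.
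\begin{itemize}
\item[\rm(a)] $J_\cM j_k-j_kJ\to0$ strongly.
\item[\rm(b)] For all $k$ and $m>0$, the operator $(1-m(T-1))^{-1}$ lies in the weak closure of
\[\{j_k^*(1-iG)^{-1}j_k:G\in\sB(\cM,\Omega_\cM)\}.\]
If $T_-=T$, the same holds with $\sB_J$ in place of $\sB$.
\item[\rm(c)] If $\cN$ is injective, then $\cM$ is injective.
\end{itemize}
\end{prop}
\begin{proof}
Let $\cM:=\cP(\tilde\cN\ot L^\infty(\R_+))$. The group $\Delta_0^{it}$ is a multiple of the regular representation of $\R$. By Lemma~\ref{lem:P}(a), the modular group of $\cM$ therefore fixes only the multiples of the vacuum. A von Neumann algebra other than $\C$ that has a faithful normal state with trivial centralizer is a $\mathrm{III}_1$ factor (cf. \cite{Lo79}).

(a) Choose a unit vector $\chi_k$ in the spectral subspace of $\rho$ for $[e^{-1/k},e^{1/k}]$ with $\bk{\chi_k}{\rho\chi_k}=1$, and let $e_k$ be the projection onto $\C\chi_k$. Then $\zeta_k:=e_k\rho^{1/2}\in\cK_0$ is a unit vector with $\|J_0\zeta_k-\zeta_k\|\to0$. With $\pi$ from (R1), the map $x\mapsto\pi(x)\otimes e_k$ from $M$ to $\tilde\cN$ is weight preserving, and it induces the isometry $i_k\xi:=\xi\otimes\zeta_k$. By Lemmas~\ref{lem:P}(c) and \ref{lem:first}, $j_k:=\Gamma(i_k\otimes1)j_0$ is an embedding. We have $\|J_\varphi i_k-i_kJ\|\to0$, and evaluation on exponential vectors gives (a).

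(b) By Lemmas~\ref{lem:G} and \ref{lem:P}(b), $G:=m\,d\Gamma(G_{\beta,\lambda}\otimes1)$ lies in $\sB$, respectively $\sB_J$. Since $\Gamma$ is weakly continuous on contractions, Proposition~\ref{prop:weight} and Lemma~\ref{lem:first} give, in the iterated weak limit,
\[j_k^*e^{itG}j_k=j_0^*\,\Gamma\big(i_k^*e^{itmG_{\beta,\lambda}}i_k\otimes1\big)j_0\longrightarrow e^{tm(T-1)},\qquad t\ge0.\]
We integrate against $e^{-t}dt$.

(c) Let $p$ run through the directed set of non-zero finite rank projections with range in $\cD(\rho^{1/2})$. The weight $\varphi$ is finite on $\cN\otimes pB(L^2(\R))p$. By Lemma~\ref{lem:P}(c), these corners give an increasing net of subalgebras $\cM_p\subseteq\cM$. They are injective by Lemma~\ref{lem:first}, applied after a rescaling of $\R_+$. Their union is invariant under the modular group and has the vacuum as a cyclic vector, so it generates $\cM$ by Takesaki's Theorem. Hence $\cM$ is injective.
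\end{proof}

\section{Application to von Neumann algebras}\label{sec:vn}
In this section $\cH$ is infinite-dimensional. In finite dimensions every endomorphism is an automorphism, and there are no proper inclusions with a common cyclic and separating vector.

\subsection{Borchers' Theorem without positivity}
\begin{thm}\label{thm:A}
Let $\Omega$ be cyclic and separating for $M\subseteq B(\cH)$, and let $A$ be self-adjoint.
\begin{itemize}
\item[\rm(a)] One has $e^{itA}\Omega=\Omega$ and $e^{itA}Me^{-itA}\subseteq M$ for all $t\ge0$ if and only if there are von Neumann algebras $M_n\to M$, with $\Omega$ cyclic and separating, and $P_n+C_n\in\sB(M_n,\Omega)$ with $P_n+C_n\to A$. In this case
\[\Delta^{-is}A\Delta^{is}=\lim_n(e^{2\pi s}P_n+C_n),\qquad JAJ=\lim_n(P_n-C_n).\]
\item[\rm(b)] One has $A\in\sL_J(M,\Omega)$ if and only if there are such algebras $M_n\to M$ and $P_n-Q_n\in\sB_J(M_n,\Omega)$ with $P_n-Q_n\to A$. In this case
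\[\Delta^{-is}A\Delta^{is}=\lim_n(e^{2\pi s}P_n-e^{-2\pi s}Q_n).\]
\end{itemize}
The $M_n$ can be chosen to be $\mathrm{III}_1$ factors, which are injective if $M$ is injective.
\end{thm}
\begin{proof}
Suppose that $M_n\to M$ and $A_n\to A$ with $A_n\in\sL(M_n,\Omega)$. For $t\ge0$ we get $e^{itA}\Omega=\Omega$ and $e^{itA}Me^{-itA}\subseteq\liminf M_n\subseteq M$. By \eqref{eq:easy}, Theorem~\ref{thm:strip}(b) and the convergence of the modular objects, this proves the ``if'' parts and the displayed formulas.

Now let $A\in\sL(M,\Omega)$ and $U_t:=e^{itA}$. If $M$ is injective, let $M^{(l)}$ be an increasing sequence of finite-dimensional unital subalgebras generating $M$. Otherwise let $M^{(l)}:=M$. Let $p_l$ be the projection onto $\cH_l:=\overline{M^{(l)}\Omega}$, and let $J_l$ be the modular conjugation of $M^{(l)}$ on $\cH_l$. By Lemma~\ref{lem:conv}, $J_lp_l\to J$ strongly.

\emph{Step 1: reduction to Proposition~\ref{prop:state}.} The isometry $JJ_l:\cH_l\to\cH$ intertwines $J_lyJ_l$ with $JyJ$ for $y\in M^{(l)}$. Hence
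\[\Phi(x):=(JJ_l)^*\,U_{1/m}xU_{1/m}^*\,(JJ_l)\]
defines a unital completely positive state preserving map of $M^{(l)}$ (cf. \cite{AC82}). It satisfies $\Phi(x)\Omega=T_{m,l}x\Omega$ with $T_{m,l}:=J_lp_lJU_{1/m}|_{\cH_l}$. If $JAJ=A$, then $JU_{1/m}^*J=U_{1/m}$ and hence $(T_{m,l})_-=T_{m,l}$.

The conclusion of Proposition~\ref{prop:state} holds for $M^{(l)}$ and $T_{m,l}$. If $M^{(l)}=M$, then $T_{m,l}=U_{1/m}$, and we use Proposition~\ref{prop:free}. If $M^{(l)}$ is finite-dimensional, we realize it as the block diagonal of a full matrix algebra. We compose the state and $\Phi$ with the expectation onto the block diagonal, which replaces $T_{m,l}$ by $T_{m,l}\oplus0$. Then we use Proposition~\ref{prop:fermi} and restrict the embeddings to $\cH_l$. In this case $\cM$ is injective.

We have $T_{m,l}p_l\to U_{1/m}$ strongly. By the Neumann series and the spectral theorem,
\begin{equation}\label{eq:yos}
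\lim_{m\to\infty}\lim_{l\to\infty}(1-m(T_{m,l}-1))^{-1}p_l=\lim_{m\to\infty}(1-m(U_{1/m}-1))^{-1}=(1-iA)^{-1}\quad\text{strongly}.
\end{equation}

\emph{Step 2: transport to $\cH$.} Let $\eta>0$, let $\mathcal X\subseteq\bigcup_lM^{(l)}$ be a finite set of self-adjoint elements, and let $\mathcal E\subseteq\bigcup_l\cH_l$ be a finite-dimensional subspace containing $\Omega$. By \eqref{eq:yos} and Proposition~\ref{prop:state} we can choose, in this order, $m$, $l$, an embedding $j=j_k$ and $G\in\sB(\cM,\Omega_\cM)$ such that $\mathcal X\subseteq M^{(l)}$, $\mathcal E\subseteq\cH_l$ and
\[\|(J_l-J)|_{\mathcal E}\|<\eta,\qquad\|(J_\cM j-jJ_l)|_{\mathcal E}\|<\eta,\qquad\big\|p_{\mathcal E}\big(j^*(1-iG)^{-1}j-(1-iA)^{-1}\big)|_{\mathcal E}\big\|<\eta.\]
In case (b) we take $G\in\sB_J$. Let $v$ be a unitary from $\cH$ onto the Hilbert space of $\cM$ that agrees with $j$ on the finite-dimensional space $\mathcal E+J_l\mathcal E+\sum_{x\in\mathcal X}x\mathcal E$. We set $M^\circ:=v^*\cM v$ and $A^\circ:=v^*Gv$.

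Then $\Omega$ is cyclic and separating for $M^\circ$, and $A^\circ$ lies in $\sB(M^\circ,\Omega)$, respectively $\sB_J(M^\circ,\Omega)$. For $x\in\mathcal X$, the self-adjoint element $v^*\pi(x)v\in M^\circ$ has norm at most $\|x\|$ and agrees with $x$ on $\mathcal E$. The modular conjugation of $M^\circ$ differs from $J$ by at most $2\eta$ on $\mathcal E$. The compressions of $(1-iA^\circ)^{-1}$ and $(1-iA)^{-1}$ to $\mathcal E$ differ by at most $\eta$.

We now let $\eta\to0$, let $\mathcal E$ increase to a dense subspace, and let $\mathcal X$ increase to a strongly dense subset of the unit ball of $M_{\rm sa}$. This gives $M_n$ and $A_n$ with $A_n\to A$, $M\subseteq\liminf M_n$ and $J_{M_n}\to J$. Then also $M'=JMJ\subseteq\liminf M_n'$, so $M_n\to M$.
\end{proof}

\subsection{Half-sided modular inclusions generate all inclusions}
\begin{defn}
A \emph{half-sided chain} of length $k$ from $M$ to $N$ with respect to $\Omega$ is a sequence $M=M^0\supseteq M^1\supseteq\dots\supseteq M^k=N$ in which $\Omega$ is cyclic and separating for every member and each $M^{l+1}\subseteq M^l$ is half-sided modular.
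\end{defn}

\begin{thm}\label{thm:B}
Let $N\subseteq M\subseteq B(\cH)$ be von Neumann algebras with a common cyclic and separating vector $\Omega$. Then there are half-sided chains from $M_n$ to $N_n$ with respect to $\Omega$ such that $M_n\to M$ and $N_n\to N$. All steps can be chosen half-sided for $s\ge0$. The members can be chosen to be $\mathrm{III}_1$ factors, which are injective if $N$ and $M$ are injective.
\end{thm}
\begin{proof}
On $\cH^\infty:=(\cH,\Omega)^{\otimes\Z}$ we consider $M^\infty:=\bigotimes_{n<0}N\otimes\bigotimes_{n\ge0}M$. The right shift $u$ is an endomorphism, with $uM^\infty u^*=\bigotimes_{n\le0}N\otimes\bigotimes_{n>0}M$. On $\cH^\sharp:=L^2([0,1),\cH^\infty)$ we define its suspension
\begin{equation}\label{eq:susp}
(U_t\xi)(r):=u^{\lfloor r+t\rfloor}\,\xi(r+t-\lfloor r+t\rfloor).
\end{equation}
This is a strongly continuous unitary group with $U_1=1\otimes u$. For $t\ge0$ it consists of endomorphisms of $M^\sharp:=L^\infty([0,1))\ot M^\infty$ with respect to the product vector $\Omega^\sharp$.

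Let $M^\sharp_n$ and $P_n+C_n$ be given by Theorem~\ref{thm:A}(a) for this group. By the Trotter formula there are integers $k_n$ such that $w_n:=e^{iP_n/k_n}e^{iC_n/k_n}$ satisfies $w_n^{k_n}\to U_1$ strongly. The inclusion
\[w_nM_n^\sharp w_n^*=e^{iP_n/k_n}M_n^\sharp e^{-iP_n/k_n}\subseteq M_n^\sharp\]
is half-sided modular for $s\geq0$ by Theorem~\ref{thm:strip}(b). Conjugating by the powers of $w_n$, we obtain a half-sided chain from $M_n^\sharp$ to $N_n^\sharp:=w_n^{k_n}M_n^\sharp w_n^{-k_n}$, and $N_n^\sharp\to N^\sharp:=U_1M^\sharp U_1^*$.

Let $j:\cH\to\cH^\sharp$ be the inclusion as the tensor factor at $0\in\Z$, and let $\pi(x)$ denote $x\in B(\cH)$ acting on this factor. Then $\pi(x)j=jx$, and $\pi$ maps $M,M',N,N'$ into $M^\sharp,(M^\sharp)',N^\sharp,(N^\sharp)'$ respectively. Choose unitaries $v_n:\cH\to\cH^\sharp$ with $v_n\Omega=\Omega^\sharp$ and $v_n\to j$ strongly. If a bounded sequence satisfies $x_n\to\pi(x)$ strongly$^*$, then $v_n^*x_nv_n\to x$ strongly$^*$. So $M_n:=v_n^*M_n^\sharp v_n\to M$ and $N_n:=v_n^*N_n^\sharp v_n\to N$.
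\end{proof}

In particular, on the von Neumann algebras for which $\Omega$ is cyclic and separating, inclusion is the smallest closed transitive relation that contains the half-sided modular inclusions.

\begin{cor}\label{cor:R}
Let $M$ be the injective $\mathrm{III}_1$ factor, with a cyclic and separating vector $\Omega$.
\begin{itemize}
\item[\rm(a)] For $A\in\sL(M,\Omega)$ there are cyclic and separating vectors $\Omega_n\to\Omega$ and $A_n\in\sB(M,\Omega_n)$ with $A_n\to A$. If $JAJ=A$, one can instead take $A_n\in\sB_J(M,\Omega_n)$.
\item[\rm(b)] If $N\subseteq M$ is injective and $\Omega$ is cyclic for $N$, there are $\Omega_n\to\Omega$ and half-sided chains from $M$ to $N_n$ with respect to $\Omega_n$ such that $N_n\to N$.
\end{itemize}
\end{cor}
\begin{proof}
In Theorems~\ref{thm:A} and \ref{thm:B} we have $M_n=v_nMv_n^*$ with $v_n\to1$ by Lemma~\ref{lem:effros}. We conjugate all data with $v_n^*$ and set $\Omega_n:=v_n^*\Omega$.
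\end{proof}

We now show that the form of these results cannot be simplified.

\begin{rem}\label{rem:sharp}
In general one cannot keep both $M$ and $\Omega$. Suppose that $\Delta$ has pure point spectrum. For an eigenvector $\xi$ and $P\in\cC_\pm$, the function $\bk\xi{e^{itP}\xi}$ is constant by Theorem~\ref{thm:strip}(b). So $\cC_\pm=\{0\}$, and all limits of elements of $\sB$ generate automorphisms. On the other hand, there are proper inclusions of type I factors with a common cyclic and separating vector (cf. \cite{DM71}). For these, \eqref{eq:susp} gives proper endomorphisms of a pair $(M^\sharp,\Omega^\sharp)$ with pure point modular spectrum.
\end{rem}

\begin{prop}\label{prop:length}
Let $N\neq M$, and suppose that $M$ is generated by the algebras $\Delta^{-is}N\Delta^{is}$ with $s\ge0$, and also by those with $s\le0$. If $M_n\to M$ and $N_n\to N$, then the lengths of half-sided chains from $M_n$ to $N_n$ with respect to $\Omega$ tend to infinity.
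\end{prop}
\begin{proof}
Otherwise we may pass to a subsequence on which the length and the signs of the steps are constant. The second member $M_n^1$ contains $\Delta_{M_n}^{-is}N_n\Delta_{M_n}^{is}$ for all $s$ in a fixed half-line. Since the modular groups converge, $M\subseteq\liminf M_n^1$. Also $(M_n^1)'\supseteq M_n'$, so $M_n^1\to M$. Repeating this argument gives $N_n\to M$, a contradiction.
\end{proof}

The hypothesis holds for the second quantization of any inclusion $\sK\subseteq\sV$ of standard subspaces of codimension one. Indeed, if a half-orbit of $\sK$ did not span $\sV$, then $\sK$ would be invariant under all $\Delta_\sV^{is}$, which forces $\sK=\sV$. Such inclusions arise from the Blaschke factor $\frac{z-i}{z+i}$ in the Longo--Witten Theorem.

\section{Application to standard subspaces}\label{sec:std}
In this section we return to the setting of \cite{Sch23}. Again $\cH$ is infinite-dimensional.

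\subsection{Arbitrary standard subspaces}
\begin{cor}\label{cor:std}
Let $\sV\subseteq\cH$ be a standard subspace.
\begin{itemize}
\item[\rm(a)] A self-adjoint operator $A$ lies in $\sL(\sV)$ if and only if there are standard subspaces $\sV_n\to\sV$ and $A_n\in\sB(\sV_n)$ with $A_n\to A$. The same holds for $\sL_J$ and $\sB_J$.
\item[\rm(b)] For every standard subspace $\sK\subseteq\sV$ there are finite chains of half-sided modular inclusions of standard subspaces from $\sV_n$ to $\sK_n$ with $\sV_n\to\sV$ and $\sK_n\to\sK$.
\end{itemize}
\end{cor}
\begin{proof}
The ``if'' part of (a) follows from \eqref{eq:easy} and Lemma~\ref{lem:conv}. For the rest, let $M$ be the second quantization algebra of $\sV$ on $\Gamma(\cH)$. Its modular objects are $\Gamma(\Delta)$ and $\Gamma(J)$ (cf. \cite{EO73}), so the inclusion $j$ of the one-particle space satisfies $p_{\sV_M}j=jp_\sV$. We apply Theorem~\ref{thm:A} to $d\Gamma(A)$, respectively Theorem~\ref{thm:B} to the second quantization of $\sK\subseteq\sV$. We then transport the resulting standard subspaces and generators to $\cH$ by unitaries $v_n:\cH\to\Gamma(\cH)$ with $v_n\to j$ strongly.
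\end{proof}

\subsection{The Longo--Witten Theorem without commutation}
A \emph{non-degenerate standard pair} $(\sV,U)$ consists of a standard subspace and a group $U_t=e^{itP}$ with $P\in\cC_+(\sV)$ and $\ker P=\{0\}$. Up to unitary equivalence (cf. \cite{Lo08,LW11}) it is given by
\begin{equation}\label{eq:model}
\cH=L^2(\R,E_\C),\qquad(\Delta^{-it}\xi)(\theta)=\xi(\theta+t),\qquad(J\xi)(\theta)=\overline{\xi(\theta)},\qquad P=e^{2\pi\theta}
\end{equation}
for a real Hilbert space $E$. Its multiplicity $\dim E$ is the spectral multiplicity of $\Delta$. We write $\sV_*$ and $P_*$ for the case $E=\R$. For a standard subspace $\sV\subseteq\cH$, we write $\sV\otimes\sV_*\subseteq L^2(\R,\cH)$ for the standard subspace whose modular objects are the tensor products. By Theorem~\ref{thm:strip}(a), tensor products of endomorphisms are endomorphisms.

\begin{thm}\label{thm:C}
Let $(\sV,U)$ be a non-degenerate standard pair of infinite multiplicity.
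\begin{itemize}
\item[\rm(a)] $\sL(\sV)$ is the closure of $\sB(\sV)$, and $\sL_J(\sV)$ is the closure of $\sB_J(\sV)$.
\item[\rm(b)] Every unitary $u$ with $u\sV\subseteq\sV$ is a strong limit of unitaries $e^{iA_n}$ with $A_n\in\sB(\sV)$.
\item[\rm(c)] The semigroup generated by $\Aut(\sV)$ and $U_1$ is strongly dense in $\End(\sV)$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\mathcal I$ be the set of unitaries $v:\cH\to L^2(\R,\cH)$ with $v\sV=\sV\otimes\sV_*$. We first show:
\begin{equation}\label{eq:claim}
\text{every }R\in B(\cH)\text{ lies in the weak closure of }\{v^*(R\otimes1)v:v\in\mathcal I\}.
\end{equation}
We use the model \eqref{eq:model}. Let $\chi_l:=l^{-1/2}1_{[0,l]}$ and $(k_l\xi)(\theta,s):=\xi(\theta)\chi_l(s-\theta)$. In the coordinates $(\theta,s-\theta)$, the subspace $\sV\otimes\sV_*$ has the form \eqref{eq:model} with multiplicity space $E\otimes L^2(\R,\R)$, and $k_l$ is induced by the isometry $e\mapsto e\otimes\chi_l$ of multiplicity spaces. As $\dim E=\infty$, this isometry is a strong limit of orthogonal isomorphisms. So $k_l$ is a strong limit of elements of $\mathcal I$. Further $\|k_l\xi-\xi\otimes\chi_l\|\to0$, so $k_l^*(R\otimes1)k_l\to R$ weakly. This proves \eqref{eq:claim}.

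(a) Let $A\in\sL(\sV)$, and take $\sV_n$ and $A_n$ from Corollary~\ref{cor:std}. Since $J_n\to J$, there are unitaries $c_n\to1$ with $c_nJ_n=Jc_n$. Indeed, for an orthonormal basis $(e_k)$ of $J$-fixed vectors, the $J_n$-fixed vectors $\frac12(e_k+J_ne_k)$ converge to $e_k$. We orthonormalize a slowly growing number of them, complete them to a $J_n$-fixed orthonormal basis, and let $c_n$ map this basis to $(e_k)$. The unitaries
\[(\Upsilon_n\xi)(s):=\Delta^{is}c_n\Delta_n^{-is}\xi(s)\qquad\text{on }L^2(\R,\cH)\]
intertwine the modular objects of $\sV_n\otimes\sV_*$ with those of $\sV\otimes\sV_*$. By Lemma~\ref{lem:conv}, $\Upsilon_n\to1$ strongly. Hence $A\otimes1$ is the limit of $\Upsilon_n(A_n\otimes1)\Upsilon_n^*\in\sB(\sV\otimes\sV_*)$. So $v^*(A\otimes1)v$ lies in the closure of $\sB(\sV)$ for every $v\in\mathcal I$. By \eqref{eq:claim} for $R=(1-iA)^{-1}$, so does $A$. The proof for $\sL_J$ is the same. The reverse inclusions follow from \eqref{eq:easy}.

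(b) Formula \eqref{eq:susp} shows that $1\otimes u=e^{iA}$ for some $A\in\sL(L^2([0,1),\sV))$. As above, the inclusion of $\cH$ as the constant functions is a strong limit of unitaries $v_n$ with $v_n\sV=L^2([0,1),\sV)$. So $u=\lim_nv_n^*e^{iA}v_n$ with $v_n^*Av_n\in\sL(\sV)$, and we apply (a).

(c) Let $\mathcal S$ be the closure of this semigroup in the unitary group. By (b) and the Trotter formula, it suffices to show that $e^{iP'}\in\mathcal S$ for all $P'\in\cC_+(\sV)$. For $\eta>0$, the operator $P'\otimes1+\eta\,(1\otimes P_*)$ generates a non-degenerate standard pair for $\sV\otimes\sV_*$. It has infinite multiplicity, so it is equivalent to $(\sV,U)$. For $v\in\mathcal I$ we thus have $v^*(e^{iP'}\otimes e^{i\eta P_*})v=wU_1w^*$ for some $w\in\Aut(\sV)$. We let $\eta\to0$ and apply \eqref{eq:claim} to $R=e^{iP'}$.
\end{proof}

\begin{thebibliography}{ANS26}\small
\bibitem[AC82]{AC82} L.~Accardi, C.~Cecchini, \emph{Conditional expectations in von Neumann algebras and a theorem of Takesaki}, J. Funct. Anal. 45 (1982).
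\bibitem[ANS26]{ANS26} M.~S.~Adamo, K.-H.~Neeb, J.~Schober, \emph{Unitary one-parameter groups and inclusions of standard subspaces in the Lax--Phillips picture}, arXiv:2612.12356.
\bibitem[Ar70]{Ar70} H.~Araki, \emph{Factorizable representation of current algebra}, Publ. RIMS 5 (1970).
\bibitem[AZ05]{AZ05} H.~Araki, L.~Zsid\'o, \emph{Extension of the structure theorem of Borchers and its application to half-sided modular inclusions}, Rev. Math. Phys. 17 (2005).
\bibitem[BJL02]{BJL02} H.~Baumg\"artel, M.~Jurke, F.~Lled\'o, \emph{Twisted duality of the CAR-algebra}, J. Math. Phys. 43 (2002).
\bibitem[Bo92]{Bo92} H.-J.~Borchers, \emph{The CPT-theorem in two-dimensional theories of local observables}, Comm. Math. Phys. 143 (1992).
\bibitem[CJ23]{CJ23} Y.~Chen, M.~Junge, \emph{Noncommutative Poisson random measure and its applications}, preprint, 2023.
\bibitem[CL25]{CL25} R.~Correa da Silva, G.~Lechner, \emph{Inclusions of standard subspaces}, arXiv:2506.16085.
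\bibitem[CT77]{CT77} A.~Connes, M.~Takesaki, \emph{The flow of weights on factors of type III}, T\^ohoku Math. J. 29 (1977).
\bibitem[Da96]{Da96} D.~R.~Davidson, \emph{Endomorphism semigroups and lightlike translations}, Lett. Math. Phys. 38 (1996).
\bibitem[DM71]{DM71} J.~Dixmier, O.~Mar\'echal, \emph{Vecteurs totalisateurs d'une alg\`ebre de von Neumann}, Comm. Math. Phys. 22 (1971).
\bibitem[Ef65]{Ef65} E.~G.~Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. 81 (1965).
\bibitem[EK86]{EK86} S.~N.~Ethier, T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem[EO73]{EO73} J.-P.~Eckmann, K.~Osterwalder, \emph{An application of Tomita's theory of modular Hilbert algebras: duality for free Bose fields}, J. Funct. Anal. 13 (1973).
\bibitem[GK76]{GK76} V.~Gorini, A.~Kossakowski, \emph{$N$-level system in contact with a singular reservoir}, J. Math. Phys. 17 (1976).
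\bibitem[HW98]{HW98} U.~Haagerup, C.~Winsl\o w, \emph{The Effros--Mar\'echal topology in the space of von Neumann algebras}, Amer. J. Math. 120 (1998).
\bibitem[HW00]{HW00} U.~Haagerup, C.~Winsl\o w, \emph{The Effros--Mar\'echal topology in the space of von Neumann algebras, II}, J. Funct. Anal. 171 (2000).
\bibitem[Lo79]{Lo79} R.~Longo, \emph{Notes on algebraic invariants for non-commutative dynamical systems}, Comm. Math. Phys. 69 (1979).
\bibitem[Lo08]{Lo08} R.~Longo, \emph{Real Hilbert subspaces, modular theory, $SL(2,\R)$ and CFT}, in: Von Neumann Algebras in Sibiu, Theta, 2008.
\bibitem[LW11]{LW11} R.~Longo, E.~Witten, \emph{An algebraic construction of boundary quantum field theory}, Comm. Math. Phys. 303 (2011).
\bibitem[MV24]{MV24} A.~Marrakchi, S.~Vaes, \emph{Ergodic states on type $\mathrm{III}_1$ factors and ergodic actions}, J. Reine Angew. Math. (2024).
\bibitem[Ne18]{Ne18} K.-H.~Neeb, \emph{On the geometry of standard subspaces}, arXiv:1707.05506.
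\bibitem[Ne21]{Ne21} K.-H.~Neeb, \emph{Finite dimensional semigroups of unitary endomorphisms of standard subspaces}, Represent. Theory 25 (2021).
\bibitem[RvD77]{RvD77} M.~A.~Rieffel, A.~van Daele, \emph{A bounded operator approach to Tomita--Takesaki theory}, Pacific J. Math. 69 (1977).
\bibitem[Sch23]{Sch23} J.~Schober, \emph{Regular one-parameter groups, reflection positivity and their application to Hankel operators and standard subspaces}, PhD thesis, Erlangen, 2023, arXiv:2406.04241.
\bibitem[Sch24]{Sch24} J.~Schober, \emph{Outgoing monotone geodesics of standard subspaces}, arXiv:2409.08184.
\bibitem[Sh99]{Sh99} D.~Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. 166 (1999).
\bibitem[Ta03]{Ta03} M.~Takesaki, \emph{Theory of Operator Algebras II, III}, Springer, 2003.
\bibitem[VW23]{VW23} M.~Vernooij, M.~Wirth, \emph{Derivations and KMS-symmetric quantum Markov semigroups}, Comm. Math. Phys. 403 (2023).
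\bibitem[Wi93]{Wi93} H.-W.~Wiesbrock, \emph{Half-sided modular inclusions of von Neumann algebras}, Comm. Math. Phys. 157 (1993).
\end{thebibliography}

\end{document}
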